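# Effective Superpotentials for Arbitrary Gauge Groups and Breaking Patterns via Konishi Anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the generalized Konishi anomaly equations of an $\mathcal N=1$ theory with any simple gauge group, an adjoint field with any invariant superpotential, and massive flavors in any representation. The adjoint may break the gauge group. All the unambiguous coefficients of the multi-glueball superpotential follow from one finite dimensional extremization built from roots and weights. For simply laced groups without flavors the answer is algebraic, and its extrema are the Seiberg–Witten vacua. We give explicit series for $E_8\to E_7\times U(1)$ and for the $E_8$ $\mathcal N=1^*$ theory.

## 1. Introduction

Dijkgraaf and Vafa related the glueball superpotential of an $\mathcal N=1$ gauge theory to planar diagrams [1,2]. Cachazo, Douglas, Seiberg and Witten then derived it from a generalized Konishi anomaly [3]. For the classical groups this method has been extended to flavors, to general vacua and to two-index tensors [4,5,6,7]. In particular, Alday and Cirafici [5] treated $SU(N)$, $SO(N)$ and $Sp(N)$ with cubic and quartic interactions in the unbroken vacuum. They suggested going on to general superpotentials, exceptional groups and exact expressions.

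All these solutions use the resolvent in the defining representation, and much less is known for exceptional groups. The anomaly has been applied to $G_2$ with fundamentals [8]. The diagrammatic rule of [9] holds for any group, but it treats one graph at a time and reaches only powers of the glueball field up to the rank. On-shell superpotentials have been obtained from Seiberg–Witten curves [10] and from compactification on a circle [11,12,13], with the low energy geometry as an input.

Here we solve the anomaly equations without a resolvent, for every simple group. Suppose that the adjoint leaves unbroken a group with simple factors $H_A$, of dual Coxeter numbers $h_A$. We find

$$W_{\rm eff}(S_A)=\mathop{\rm ext}_{y,\tau}\Big[W\big(\varphi(y,\tau)\big)-\sum_A h_AS_A\log\tau_A\Big],$$

where $y$ is the abelian part of the adjoint and $\tau_A$ runs along one distinguished line for each factor. The map $\varphi$ is a change of variables on the Cartan subalgebra that depends on the roots and the flavors, but not on $W$. The formula gives every coefficient that is defined in perturbation theory.

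For an unbroken group without flavors $\varphi$ is the identity, and the formula is the Legendre transform that one expects from the confining point of the Coulomb branch. Our subject is the general case. It rests on two steps: a family of Ward identities that closes on the Casimirs, and the fact that heavy vector multiplets and flavors can be cancelled exactly against the anomalous Jacobian of $\varphi$.

Section 2 recalls the anomaly and some invariant theory. Section 3 derives the closed equations and constructs $\varphi$. In section 4 we obtain the superpotential, specialize it to simply laced groups and work out examples. Section 5 discusses the scope of the results.

## 2. The Anomaly and the Invariants

Take a simple gauge group $G$, an adjoint field $\Phi$, and flavors $Q,\tilde Q$ in $R\oplus\bar R$, where $R$ may be reducible or absent. The superpotential is

$$W_{\rm tree}=W(\Phi)+\tilde Q(\Phi+\mu)Q. \tag{2.1}$$

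Here $W$ is any invariant polynomial, and the mass matrix $\mu$ commutes with $G$.

We expand around $Q=\tilde Q=0$ and a critical point $\Phi_0$ of $W$ in the Cartan subalgebra $\mathfrak t$. Its centralizer $H$ has Lie algebra $\mathfrak h=\mathfrak z\oplus\bigoplus_A\mathfrak h_A$, with center $\mathfrak z$, and $\mathfrak g=\mathfrak h\oplus\mathfrak m$. We write elements of $\mathfrak h$ as $y+x$, with $y\in\mathfrak z$ and $x=\sum_Ax_A$. All matter is assumed massive: the Hessian of $W$ on $\mathfrak h$ is nondegenerate and $\Phi_0+\mu$ is invertible on $R$.

On each simple algebra, long roots have squared length 2. We call $\lambda_1,\lambda_2$ the components of the gauge superfield $W_\alpha$, rescaled so that the glueball fields are $S_A=(\lambda_1,\lambda_2)_A$. In any representation, with generators $T_a$, put

$$M=\tfrac12\lambda_1^a\lambda_2^b\{T_a,T_b\}.$$

In the chiral ring one works modulo the ideal $J$ generated by $[\Phi,\lambda_\alpha]$ and $[\lambda_\alpha,\lambda_\beta]$. We use the following standard rules [3], which are also those of [5].

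* For a covariant variation $\delta\Phi=f(\Phi,\lambda)$, and without flavors,
$$\langle f(W)\rangle=\langle{\rm div}f\rangle,\qquad {\rm div}f={\rm tr}\,(M\,\partial f), \tag{2.2}$$
where $f(W)=f^a\partial_aW$. With flavors, the trace runs over all the fields that are varied.
* Expectation values of invariant operators factorize, and fermionic invariants have zero expectation value.
* In perturbation theory, expectation values are power series in the $S_A$ that reduce to the classical values at $S_A=0$.

The classical gaugino ring is $\mathbb C[S_A]/(S_A^{h_A})$ [3,14]. Hence the meaningful coefficients are those of degree less than $h_A$ in each $S_A$. Higher ones depend on an ultraviolet completion [9]. Up to a function of the $S_A$ alone, $W_{\rm eff}$ is fixed by

$$\partial W_{\rm eff}/\partial g=\langle\partial W_{\rm tree}/\partial g\rangle \tag{2.3}$$

for all couplings $g$.

Three properties of $J$ will be needed. The first two follow by taking $\lambda_\alpha$ as the parameter of an infinitesimal gauge transformation.

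(a) For covariant $f(\Phi,\lambda)$ we have $[\lambda_\alpha,f]\in J$, so the derivation $f^a\partial_a$ preserves $J$.

(b) For a covariant matrix $K(\Phi)$ we have $[M,K]\in J$.

(c) By (b) and Cauchy's formula for $\log K$, we have $f({\rm tr}\,M\log K)={\rm tr}\,(Mf(K)K^{-1})$ modulo $J$.

Now consider one simple algebra, with dual Coxeter number $h$. Let $t_1=\frac12(x,x),t_2,\dots,t_r$ be basic invariants, of degrees $2=d_1<d_2\le\dots\le d_r$. The gradients $X_k=\nabla t_k$ are a basis of the covariant vector fields over the invariants. Restricted to $\mathfrak t$, they are a basis of the Weyl invariant vector fields [15]. We call this module $\mathcal D$. On $\mathfrak t$ define

$$C(\xi)=\sum_{\beta>0}\frac{\beta(\xi)}{\beta(x)}\,\beta\otimes\beta,\qquad \xi\star\eta=C(\xi)\eta. \tag{2.4}$$

The product preserves $\mathcal D$, the form $(\xi\star\eta,\zeta)$ is totally symmetric, and $x\star\eta=h\eta$.

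The basic invariants can be chosen so that their Hessians on $\mathfrak t$ satisfy

$$t_k''=c_k\,C(X_k),\qquad c_k=\frac{d_k-1}{h}. \tag{2.5}$$

For simply laced algebras these are Saito's flat coordinates [16,17]. For the others they are deformations of them, constructed by Feigin and Veselov [18]. We always use this basis.

Differentiate (2.5) once more. Symmetry of third derivatives gives $[C(a),C(b)]X_k=0$ for all vectors $a,b$ and all $k$. Thus $\star$ is associative, and $C(\xi\star\eta)=C(\xi)C(\eta)$. With $g_{jk}=(X_j,X_k)$, equation (2.5) also gives

$$\nabla g_{jk}=(c_j+c_k)\,X_j\star X_k,\qquad [X_j,X_k]=(c_k-c_j)\,X_j\star X_k. \tag{2.6}$$

We denote by $\mathsf c$ the operator on $\mathcal D$, linear over the invariants, with $\mathsf cX_k=c_kX_k$. For a reductive algebra these objects are defined factor by factor, with coefficients that may depend on all the invariants, including $y$.

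## 3. The Konishi anomaly for an arbitrary group

In sections 3.1 and 3.2 the gauge algebra is any reductive algebra, and there are no flavors. Statements about polynomials extend to power series degree by degree.

### 3.1. Reduction to the mirrors

Let $B(\Phi)$ be a covariant bilinear form on the Lie algebra. On the mirror $\alpha=0$ of each root, inside $\mathfrak t$, define

$$\hat B=B(\alpha,\alpha)/(\alpha,\alpha).$$

We claim that

$$\hat B=0\ \text{ on all mirrors}\quad\Longrightarrow\quad B(\lambda_1,\lambda_2)=\sum_{i,j}b_{ij}(t)\,dt_i(\lambda_1)\,dt_j(\lambda_2)\mod J, \tag{3.1}$$

where the $t_i$ include the coordinates $y$.

First restrict $B$ to $\mathfrak t$. Near a generic point of a mirror, the orbit space has as coordinates $\alpha^2$ and the coordinates along the mirror. The mixed components of $B$ are odd in $\alpha$. The component $B(\alpha,\alpha)$ is even and vanishes on the mirror. So $B$ descends to a tensor on the orbit space that is regular outside codimension two, and therefore everywhere. This defines the $b_{ij}$.

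Subtract $\sum b_{ij}dt_i\otimes dt_j$. For $\Phi\in\mathfrak t$, the remainder $B'$ vanishes on $\mathfrak t\times\mathfrak t$ and commutes with the maximal torus. Hence $B'(\nabla t_j,\cdot)=0$ on $\mathfrak t$, and by covariance everywhere. Each column of $B'$ is then a vector field that annihilates all invariants. By Dixmier's theorem [19], a polynomial vector field with this property has the form $[\Phi,v(\Phi)]$ with $v$ polynomial. Therefore $B'={\rm ad}\,\Phi\cdot N$ for some matrix $N$, and $B'(\lambda_1,\lambda_2)\in J$. This proves (3.1). It also shows that a form which vanishes on $\mathfrak t$ gives an element of $J$.

The right side of (3.1) contains only products of fermionic invariants. So $\langle B(\lambda_1,\lambda_2)\rangle$ depends only on $\hat B$, and we write it as $\langle\!\langle\hat B\rangle\!\rangle$.

For $\eta\in\mathcal D$ put $\chi(\eta)=\widehat{C(\eta)}$ and $\chi_k=\chi(X_k)$. On a mirror $C(\eta)$ commutes with the reflection, so $\alpha$ is an eigenvector with eigenvalue $\chi(\eta)$. It follows that $\chi(\xi\star\eta)=\chi(\xi)\chi(\eta)$. Since $dt_k(\alpha)=0$ on the mirror, (2.5) gives, for any invariant $P$,

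$$\widehat{P''}=\chi(\mathsf c\nabla P). \tag{3.2}$$

Central components of the gradient are dropped here.

We also need the derivatives of $\chi_k$ along $\mathcal D$, whose elements are tangent to the mirrors. Note that

$$\chi(\eta)=\eta(\psi_\alpha),\qquad \psi_\alpha=\sum_{\beta>0}\frac{(\beta,\alpha)^2}{(\alpha,\alpha)}\log\beta .$$

The commutator in (2.6) therefore gives

$$X_j\chi_k-X_k\chi_j=(c_k-c_j)\chi_j\chi_k .$$

Next, $g_{jk}''=X_j(t_k'')+X_k(t_j'')+\{t_j'',t_k''\}$. Evaluating this on a mirror with (3.2) and (2.6),

$$c_kX_j\chi_k+c_jX_k\chi_j+2c_jc_k\chi_j\chi_k=(c_j+c_k)\,\chi\big(\mathsf c(X_j\star X_k)\big).$$

We solve these two equations for $X_j\chi_k$ and extend by linearity. For all $\xi\in\mathcal D$,

$$\xi(\chi_k)=\chi\big(\mathsf c(\xi\star X_k)-(\mathsf c\xi)\star X_k\big). \tag{3.3}$$

### 3.2. Closed equations

Take first $\delta\Phi=\eta\in\mathcal D$. For $\Phi\in\mathfrak t$, covariance shows that $\partial\eta$ acts on the root space of $\beta$ as $\beta(\eta)/\beta(x)$. So ${\rm div}\,\eta$ restricts to $2C(\eta)$ on $\mathfrak t$, and (2.2) becomes

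$$\langle\eta(W)\rangle=2\langle\!\langle\chi(\eta)\rangle\!\rangle . \tag{3.4}$$

Define $\delta_\alpha=\lambda_\alpha^a\partial_a$ and $\Box=M^{ab}\partial_a\partial_b$. The $\delta_\alpha$ anticommute, commute with $\Box$, and preserve $J$. By (2.5) and section 3.1,

$$\Box t_k={\rm div}X_k=\frac{2}{c_k}\,\delta_1\delta_2t_k\mod J .$$

Since $\delta_1^2=\delta_2^2=0$, this implies

$$\Box\,\delta_\alpha t_k\in J. \tag{3.5}$$

Now take $k,l$ in the same simple factor. Put $U=\nabla\delta_1t_k=t_k''\lambda_1$ and $V=\nabla\delta_2t_l=t_l''\lambda_2$, and consider the variation

$$f_a=(U,\partial_aV)-(\partial_aU,V). \tag{3.6}$$

As $M$ is symmetric, ${\rm div}f=(U,\Box V)-(\Box U,V)$. The first term is the derivation $U^a\partial_a$ applied to $\Box\,\delta_2t_l$, so it lies in $J$ by (3.5) and (a). The same holds for the second term. Hence (3.6) is anomaly free.

Let $\xi$ be the component of $\nabla W$ in this factor. Then $f(W)$ is the bilinear form $t_k''\,\xi(t_l'')-\xi(t_k'')\,t_l''$, and the Ward identity reads

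$$\langle\!\langle\chi_k\,\xi(\chi_l)-\chi_l\,\xi(\chi_k)\rangle\!\rangle=0 .$$

By (3.3), the quantity in brackets is $\chi(\eta)$ with

$$\eta=X_k\star\mathsf c(\xi\star X_l)-X_l\star\mathsf c(\xi\star X_k).$$

Equation (3.4) turns the identity into $\langle(\eta,\xi)\rangle=0$. Writing $\xi\star X_k=\sum_iL_{ki}X_i$, we obtain

$$\boxed{\ \sum_{i,j}L_{ki}L_{lj}\,(c_i-c_j)\,g_{ij}=0\quad\text{at }t=\langle t\rangle .\ } \tag{3.7}$$

These equations involve only the Casimirs. They hold in any vacuum, and take the place of the loop equations.

Suppose that the vacuum is at $x=0$, with masses $m_A=\partial W/\partial t_1^A\neq0$. By homogeneity, $L$ is triangular at $x=0$, with diagonal entries $h_Am_A$. So $\langle L\rangle$ is invertible, and $(c_i-c_j)\langle g_{ij}\rangle=0$ for all $i,j$. Since $g_{i1}=d_it_i$,

$$\langle t_k^A\rangle=0\qquad(k\ge2). \tag{3.8}$$

Put $\tau_A=\langle t_1^A\rangle$, and let $w(y,\tau)$ be $W$ restricted to the locus (3.8). The variations $\delta\Phi=x_A$ and $\delta\Phi\in\mathfrak z$ give

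$$\tau_A\,\frac{\partial w}{\partial\tau_A}=h_AS_A,\qquad \frac{\partial w}{\partial y}=0 . \tag{3.9}$$

When the Hessian in $y$ is nondegenerate, these have a unique power series solution.

### 3.3. Broken vacua and flavors

We return to the theory (2.1). Every $\Phi$ near the orbit of $\Phi_0$ is conjugate to an element of $\mathfrak h$ near $\Phi_0$. There ${\rm ad}\,\Phi$ is invertible on $\mathfrak m$, so the relation $[\Phi,\lambda_\alpha]=0$ puts $\lambda_\alpha$ in $\mathfrak h$.

An $H$-covariant series $f(\Phi,\lambda)$ extends to a $G$-covariant one by projecting $\lambda$ on $\mathfrak h$ and conjugating. On $\mathfrak m$ the derivative of the extension is ${\rm ad}f\,({\rm ad}\,\Phi)^{-1}$. We accompany $\delta\Phi=f$ by

$$\delta Q=-(\Phi+\mu)^{-1}fQ,$$

which leaves the Yukawa term invariant. The total anomaly is

$${\rm div}_{\mathfrak h}f+{\rm tr}_{\mathfrak m}\big(M\,{\rm ad}f\,({\rm ad}\,\Phi)^{-1}\big)-{\rm tr}_R\big(M(\Phi+\mu)^{-1}f\big).$$

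By (c), the Ward identities become those of an $H$ theory with one extra term:

$$\langle f(W+\mathcal F)\rangle=\langle{\rm div}_{\mathfrak h}f\rangle,\qquad \mathcal F={\rm tr}_R\,M\log(\Phi+\mu)-{\rm tr}_{\mathfrak m}\,M\log{\rm ad}\,\Phi . \tag{3.10}$$

The last trace is the ghost loop of [20]. Identities with a term of this kind were studied for $U(N)$ in [21].

On $\mathfrak t$, the form $\mathcal F$ is the Hessian of the one-loop prepotential

$$F=\sum_{\omega}\kappa(\omega+\mu_\omega)-\sum_{\beta\in\Delta_G\setminus\Delta_H}\kappa(\beta),\qquad \kappa''(z)=\log z . \tag{3.11}$$

Here $\omega$ runs over the weights of $R$, with masses $\mu_\omega$, and $\Delta$ denotes the set of all roots. The branches of the logarithms are fixed at $\Phi_0$. By (3.2), $\hat{\mathcal F}\in\chi(\mathcal D)$.

### 3.4. Removing the extra term

The Jacobian of a rescaling of $\Phi$ shifts the gauge coupling [22]. We use a nonlinear version of this fact. Consider

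$$\varphi(y+x)=y+\sum_{A,k}a_{A,k}(y,t)\,X_k^A,\qquad a_{A,1}(y,0)\neq0 . \tag{3.12}$$

The coefficients are power series in $t$, holomorphic in $y$ near $\Phi_0$. This map is covariant and invertible, it fixes $\Phi_0$, and it preserves $J$.

Let $K=\partial\varphi$. Given $f$, define $\tilde f$ by $\tilde f\circ\varphi=Kf$. Differentiation gives

$$(\partial\tilde f\circ\varphi)\,K=f(K)+K\,\partial f .$$

Using (b) and (c), we find modulo $J$

$$({\rm div}\tilde f)\circ\varphi={\rm div}f+f(\mathcal J),\qquad \mathcal J={\rm tr}\,M\log K . \tag{3.13}$$

Thus the expectation values $\langle O\rangle'=\langle O\circ\varphi^{-1}\rangle$ satisfy all the identities (3.10), with

$$W\to W\circ\varphi,\qquad \mathcal F\to\mathcal F\circ\varphi-\mathcal J .$$

The fields $S_A$ are unchanged.

Suppose that $\mathcal F\circ\varphi-\mathcal J$ vanishes on the mirrors. Then it has the form (3.1). Applying $f$ to it leaves a fermionic invariant as a factor in every term, so it drops out of all Ward identities.

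On the root space of $\beta$, $K$ has eigenvalue $\beta(\varphi)/\beta(x)$. The condition is therefore that, for every $\alpha\in\Delta_H$ and on the mirror $\alpha(x)=0$,

$$\sum_\omega(\omega,\alpha)^2\log\big(\omega(\varphi)+\mu_\omega\big)-\sum_{\beta\in\Delta_G\setminus\Delta_H}(\beta,\alpha)^2\log\beta(\varphi)=\sum_{\beta\in\Delta_H}(\beta,\alpha)^2\log\frac{\beta(\varphi)}{\beta(x)} . \tag{3.14}$$

The terms $\beta=\pm\alpha$ are defined as limits. In words, $\varphi$ matches the one-loop couplings of the two theories along each mirror.

**Equation (3.14) always has a solution.** We construct one by the usual iteration for formal normal forms, grading everything by the degree in $x$.

The degree zero part of $\hat{\mathcal F}$ is a function $b_A(y)$ on the mirrors of $H_A$. It is removed by $x_A\to e^{b_A/2h_A}x_A$. Suppose next that the remainder $\rho$ lies in $\chi(\mathcal D)$ and starts in degree $n\ge1$. Its lowest part is $2\chi(\eta)$ for some $\eta\in\mathcal D$ of degree $n+1$. The time one flow of $\eta$ has $\hat{\mathcal J}=2\int_0^1\chi(\eta)\circ e^{s\eta}\,ds$, so it changes the remainder to

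$$\rho\circ e^{\eta}-2\int_0^1\chi(\eta)\circ e^{s\eta}\,ds .$$

This starts in degree higher than $n$. It again lies in $\chi(\mathcal D)$, because by (3.3) that space is stable under $\mathcal D$. The composition of the successive flows converges as a power series and solves (3.14).

Only finitely many steps are needed for a given order in $S$. The solution is not unique, and any solution may be used.

## 4. The effective superpotential

### 4.1. The general formula

Choose a solution $\varphi$ of (3.14), and define

$$w(y,\tau)=W\circ\varphi\,\Big|_{\,t_1^A=\tau_A,\ \ t_k^A=0\ (k\ge2)} . \tag{4.1}$$

The transformed theory has no extra term. Its masses are $m_Aa_{A,1}^2\ne0$, and its Hessian in $y$ is that of $W$. Hence (3.8) and (3.9) apply to it. The expectation value of any invariant $P(\Phi)$ is $P\circ\varphi$, evaluated on the locus in (4.1) at the solution of (3.9).

Equations (3.9) are the stationarity conditions of

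$$\boxed{\ W_{\rm eff}(S_A)=\mathop{\rm ext}_{y,\tau}\Big[w(y,\tau)-\sum_Ah_AS_A\log\tau_A\Big].\ } \tag{4.2}$$

We check that this satisfies (2.3). For a coupling $g$ in $W$ the map $\varphi$ does not vary, and stationarity gives

$$\partial_gW_{\rm eff}=\partial_gw=\langle\partial_gW\rangle .$$

A change $\delta\mu$ of the flavor masses replaces $\varphi$ by $\varphi\circ(1+\eta)$ with $\eta\in\mathcal D$. Varying (3.14) shows that $2\chi(\eta)$ is the value of $\delta\mathcal F\circ\varphi$ on the mirrors. By (3.4),

$$\delta W_{\rm eff}=\langle\eta(W\circ\varphi)\rangle'=\langle\delta\mathcal F\rangle .$$

This equals $\langle\tilde Q\,\delta\mu\,Q\rangle$, by the Ward identity for $\delta Q=(\Phi+\mu)^{-1}\delta\mu\,Q$.

So **(4.2) is the effective superpotential for every simple $G$ and every vacuum described in section 2**. It holds modulo the $S_A^{h_A}$ and up to a function independent of the couplings. Its leading terms are

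$$W(\Phi_0)+\sum_AS_A\big[h_A\log(m_A/S_A)+b_A(\Phi_0)+{\rm const}\big],$$

the Veneziano–Yankielowicz superpotential with one-loop matching of scales.

### 4.2. An explicit form for the first orders

Let $d$ be the lowest degree greater than 2 among the basic invariants of the $\mathfrak h_A$. Let $W_0(y,\tau)$ and $F_0(y,\tau)$ be the restrictions of $W$ and $F$ to the locus $t_k^A=0$, $k\ge2$.

Start the solution of (3.14) with a map $x_A\to s_Ax_A$, where $s_A$ depends on $y$ and the quadratic invariants. For it, $\hat{\mathcal J}=2h_A\log s_A$. We fix $s_A$ by

$$2h_A\log s_A=(\partial_{\tau_A}F_0)(y,s^2\tau).$$

By (3.2), the remainder is $2\chi(\eta_1)$, where each term of $\eta_1$ contains an $X_k$ or a $t_k$ with $k\geq2$.

On the locus, $\eta_1(t_1^A)=0$. For $l\ge2$, $\eta_1(t_l^A)$ is a combination of the $g_{kl}$ with $k\ge2$, which have degree at least $2d-2$. The higher terms of the flow of $\eta_1$, and all later corrections, also change invariants only in degree $2d-2$ or more. Together they change $w$ by $O(\tau^{d-1})$.

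Taking $s_A^2\tau_A$ as the variable in (4.2), we find

$$W_{\rm eff}=\mathop{\rm ext}_{y,\tau}\Big[W_0+\sum_AS_A\Big(\frac{\partial F_0}{\partial\tau_A}-h_A\log\tau_A\Big)\Big]+O(S^{d-1}). \tag{4.3}$$

No equation for $\varphi$ is left. If the unbroken simple factor is $E_6$, $E_7$ or $E_8$, this gives the terms through $S^3$, $S^4$ or $S^6$ respectively.

### 4.3. Simply laced groups without flavors

Here (4.2) takes a closed form to all orders. The $t_k$ parametrize the versal deformation $\mathcal V(Z;t)$ of the simple singularity of type $G$. The Seiberg–Witten geometry is $\zeta+\Lambda^{2h}/\zeta+\mathcal V=0$ [23]. Let $u_1,\dots,u_r$ be the critical values of $\mathcal V$. A monopole or dyon is massless when some $u_a^2=4\Lambda^{2h}$.

We use the following facts about the Frobenius structure [16]. They hold where the critical points are nondegenerate, so that the $u_a$ are local coordinates.

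* A shift of $t_r$ shifts all the $u_a$ equally.
* For $\eta\in\mathcal D$ one has $C(\eta)\nabla u_a=\eta(\log u_a)\nabla u_a$.
* Under $X_k\leftrightarrow dt_k$, the product $\star$ becomes the Frobenius product. In the normalized frame of idempotents, $g={\rm diag}(u_a)$ and $\mathsf c_{ab}=\frac12\delta_{ab}\pm(u_a-u_b)\gamma_{ab}$, where the $\gamma_{ab}$ are the rotation coefficients.

In this frame the matrix $(c_i-c_j)g_{ij}$ has entries $\pm\gamma_{ab}(u_a^2-u_b^2)$, and $L$ is diagonal. The anomaly equations (3.7) for the group $G$ become

$$\frac{\partial W}{\partial u_a}\,\frac{\partial W}{\partial u_b}\;\gamma_{ab}\,(u_a^2-u_b^2)=0\qquad\text{for all }a\ne b . \tag{4.4}$$

*The distinguished line.* Consider the Coxeter plane [24]. On it the invariants of degree less than $h$ depend only on $t_1$, so at fixed $t_1\ne0$ its image is a line in the direction of $t_r$. This line meets the discriminant at the images of the two walls of the plane. On each wall a set of mutually orthogonal simple roots vanishes, and the two sets have $r$ elements in total.

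Along the line, therefore, all $r$ critical points are nondegenerate and take two values. At the midpoint these values are $\pm z$, with $z^2\propto t_1^h$. At any point with nondegenerate critical points and equal $u_a^2$, the matrix $(c_i-c_j)g_{ij}$ vanishes, and so $t_k=0$ for $k\ge2$. Hence the line $t_k=0$, $k\geq 2$, lies in the Coxeter plane, and it is characterized by having critical values $\pm z$. (For rank one this is trivial.)

*The map $\varphi$.* At the point $t(\Phi_0)$, the fibre $\mathcal V=0$ has one singular point of type $\mathfrak h_A$ for each $A$. By versality, $\mathcal V$ is equivalent near that point to $\mathcal V_A(\,\cdot\,;p_A(t))$, and the $p_A$ together with $y$ are local coordinates [25].

This change of coordinates preserves the discriminant, so it lifts to $\mathfrak t$ [26]. After a diagram automorphism if necessary, the inverse of the lift is a map $\varphi$ of the form (3.12). It identifies, up to sign, the small critical values of $\mathcal V$ with those of the $\mathcal V_A$.

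Let $u$ be the critical value that vanishes on the mirror of $\alpha$. There $\nabla u$ points along $\alpha$, so $\chi(\eta)=\eta(\log u)$. We also have $\chi(\eta)=\eta(\psi_\alpha)$. Hence $\log u-\psi_\alpha$ is constant along the mirror. This holds both for $G$ and for $H$, so $\psi^G_\alpha\circ\varphi-\psi_\alpha^H$ is constant. That is (3.14) up to a constant, which only adds multiples of the $S_A$ to $W_{\rm eff}$.

*The superpotential.* Let $\mathcal Y$ be the closure of the locus near $t(\Phi_0)$ on which, for each $A$, the critical points born from the singular point $A$ are nondegenerate with values $\pm z_A$. By the two preceding steps, $\mathcal Y$ is the image under $\varphi$ of the locus in (4.1), and $z_A^2\propto\tau_A^{h_A}$. Therefore

$$\boxed{\ W_{\rm eff}(S_A)=\mathop{\rm ext}_{t\in\mathcal Y}\Big[W(t)-\sum_AS_A\log\frac{z_A^2}{4\Lambda^{2h}}\Big].\ } \tag{4.5}$$

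The factor $4\Lambda^{2h}$ is a choice of the integration constant. With it, extremizing (4.5) in the $S_A$ sets all $z_A^2=4\Lambda^{2h}$. One is left with the critical points of $W$ on the locus where all the monopoles of $H$ are massless. These are the exact $\mathcal N=1$ vacua of the Seiberg–Witten description [10].

The same vacua solve (4.4) exactly, as an equation between complex numbers, since $u_a^2=4\Lambda^{2h}$ whenever $\partial W/\partial u_a\ne0$. Conversely, take a solution of (4.4) at which $\gamma_{ab}\neq0$ for all such $a,b$. The corresponding $u_a^2$ are then equal, so the solution is a Seiberg–Witten vacuum for some $\Lambda$. For $U(N)$, the idea that consistency of the chiral ring fixes the on-shell conditions is due to Ferrari [7].

### 4.4. Examples

We omit terms independent of the couplings.

*Classical groups with adjoint matter*

For $SU(N)$ we have $t_2\propto{\rm Tr}\,\Phi^3$. A cubic coupling therefore drops out of (4.1), as found in [5].

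For $Sp(N)$ and $SO(N)$, with $\epsilon=\pm1$ respectively, (2.5) selects the quartic invariant

$${\rm Tr}\,\Phi^4-\frac{3\,({\rm Tr}\,\Phi^2)^2}{2(N+2\epsilon)} .$$

Take $W=\frac m2{\rm Tr}\,\Phi^2+\frac g4{\rm Tr}\,\Phi^4$ and write ${\rm Tr}\,\Phi^2=2(N+2\epsilon)\nu$. Then $w=(N+2\epsilon)(m\nu+\frac32g\nu^2)$. In the normalization of $S$ used in [5], (3.9) reads $m\nu+3g\nu^2=S/2$. This gives their series,

$$W_{\rm eff}=(N+2\epsilon)\Big(\frac S2\log m+\frac{3gS^2}{8m^2}-\frac{9g^2S^3}{16m^4}+\dots\Big).$$

*$SU(N)$ with $N_f$ fundamentals*

This case tests the nonlinear part of $\varphi$. Take $W=mt_1$ and $\mu=1$. On the mirror $x_i=x_j$, (3.14) reads

$$N_f\log(1+\varphi_i)=2\sum_k\log\frac{\varphi_i-\varphi_k}{x_i-x_k} .$$

To third order, $\varphi_i$ is the traceless part of $x_i+ax_i^2+bx_i^3+c\,t_1x_i$, with

$$a=\frac{N_f}{2N},\qquad b=\frac32a^2-\frac a2,\qquad Nc=a-4a^2 .$$

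On the distinguished line $\sum x_i^3=0$ and $\sum x_i^4=6\tau^2/N$. Thus

$$w=m\tau+\frac{m\tau^2}{N}(6b+a^2+2Nc)+\dots=m\tau+\frac{m\tau^2}{N}(2a^2-a)+\dots .$$

Restoring $\mu$,

$$W_{\rm eff}=NS\log m+N_fS\log\mu-\frac{N_f}2\Big(1-\frac{N_f}N\Big)\frac{S^2}{m\mu^2}+\dots .$$

This agrees with the $U(N)$ result of [27] once the trace of $\Phi$ is removed by a Lagrange multiplier.

*The $E_8$ $\mathcal N=1^*$ theory*

For a simply laced algebra, the roots project on the Coxeter plane to regular $h$-gons. Their squared radii are proportional to the eigenvalues of the Toda mass matrix $\mathcal M=\sum_ap_a\,\alpha_a\otimes\alpha_a$, where the $p_a$ are the affine Dynkin labels [28]. On the distinguished line, for $2k<h$, this gives

$$\sum_\beta\beta^{2k}=h\binom{2k}{k}\Big(\frac\tau h\Big)^k\,{\rm tr}\,\mathcal M^k . \tag{4.6}$$

Using $\sum_{b\sim a}p_b=2p_a$, one finds for the $E$ series

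$${\rm tr}\,\mathcal M^2=6\sum p_a^2,\qquad {\rm tr}\,\mathcal M^3=20\sum p_a^3,\qquad {\rm tr}\,\mathcal M^4=56P+14E .$$

Here $P=\sum p_a^4$, and $E=\sum p_a^2p_b^2$ is summed over the links of the affine diagram. For $E_8$ the four sums are $120$, $540$, $P=2628$ and $E=2448$. Hence

$$\sum\beta^2=120\tau,\quad \sum\beta^4=144\tau^2,\quad \sum\beta^6=240\tau^3,\quad \sum\beta^8=\tfrac{2352}5\tau^4 .$$

With $R$ the adjoint and $W=mt_1$,

$$\partial_\tau F_0=60\log\mu-\frac{12\tau}{\mu^2}-\frac{6\tau^2}{\mu^4}-\frac{28\tau^3}{5\mu^6}-\dots,$$

and (4.3) yields

$$W_{\rm eff}=30S\log(m\mu^2)-\frac{360\,S^2}{m\mu^2}-\frac{7560\,S^3}{(m\mu^2)^2}-\frac{298080\,S^4}{(m\mu^2)^3}-\dots . \tag{4.7}$$

The rule conjectured in [9] gives $3\sum p_a^2=360$, $14\sum p_a^3=7560$ and $115P=302220$. A discrepancy with this rule at fourth order was noticed in [13], using the Calogero–Moser superpotential [12]. The fourth coefficient of the Legendre transform of that superpotential is $92P+23E=298080$, in agreement with (4.7). The four dimensional anomaly thus confirms the Calogero–Moser value.

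*The breaking $E_8\to E_7\times U(1)$*

Take $W=\frac m2(\Phi,\Phi)+g\,{\rm tr}_{\bf248}\Phi^8$ and $\Phi=y\theta+x$, where $\theta$ is the highest root. The heavy roots take the values $\pm2y$ and $\pm y+\omega(x)$, with $\omega$ a weight of the $\bf56$.

For $E_7$, (4.6) gives $72\tau$, $96\tau^2$ and $\frac{1600}9\tau^3$ for the first three sums. The corresponding $E_8$ sums hold at every point, because $E_8$ has no basic invariant of degree 4 or 6. Subtracting,

$$\sum\omega^2=24\tau,\qquad\sum\omega^4=24\tau^2,\qquad\sum\omega^6=\tfrac{280}9\tau^3 .$$

With $v=y^2$,

$$W_0=m(v+\tau)+g\Big(624v^4+1344v^3\tau+3360v^2\tau^2+\frac{15680}9v\tau^3+\dots\Big),$$

$$\partial_\tau F_0=-12\log v+\frac{4\tau}v+\frac{14\tau^2}{9v^2}+\dots .$$

The classical vacuum is at $v_0^3=-m/(2496g)$, where the $E_7$ adjoint has mass $6m/13$. With $s=S/(mv_0)$, the extremum of (4.3) is at $v=v_0(1-25s+\dots)$ and $\tau=39v_0s+\dots$. We obtain

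$$W_{\rm eff}=\frac34mv_0+S\log\frac{m^{18}}{v_0^{12}}-\frac{954\,S^2}{mv_0}-\frac{108000\,S^3}{(mv_0)^2}+\dots . \tag{4.8}$$

The higher terms, through $S^{17}$, are given by (4.2) or (4.5).

## 5. Conclusions

The Konishi anomaly can be solved for every simple gauge group. In the basis (2.5) it closes on the Casimirs, and the effect of symmetry breaking and of massive flavors is a change of variables on the Cartan subalgebra. This extends the adjoint results of [5] to exceptional groups, arbitrary superpotentials, several glueball fields and flavors in any representation.

The derivation uses the rules listed in section 2, and is perturbative in the same sense as [3,5]. It does not determine terms divisible by $S_A^{h_A}$. For simply laced groups without flavors, (4.5) is a completion that reproduces the exact vacua. We have shown that these vacua satisfy (4.4), but we have not proved independently that instantons leave (4.4) uncorrected.

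Two cases remain outside our treatment: vacua in which the flavors have expectation values, and theories such as the tensor models of [5,6], in which $\Phi$ is not an adjoint. In the latter the operators $\delta_\alpha$ are not available, and (3.5) would need a substitute.

## Appendix A. Summary of results

**A.1. Any group, no flavors, any vacuum.** With $\nabla W\star X_k=\sum_i L_{ki}X_i$, the Casimirs obey
$$\sum_{i,j}L_{ki}L_{lj}(c_i-c_j)g_{ij}=0 .$$

**A.2. Any group, breaking pattern and massive flavors.** With $\varphi$ a solution of (3.14),
$$W_{\rm eff}=\mathop{\rm ext}_{y,\tau}\Big[W\circ\varphi\big|_{t_1^A=\tau_A,\ t^A_{k\ge2}=0}-\sum_Ah_AS_A\log\tau_A\Big]\mod S_A^{h_A}.$$
Below order $S^{d-1}$ this reduces to (4.3).

**A.3. Simply laced groups without flavors.**
$$W_{\rm eff}=\mathop{\rm ext}_{\mathcal Y}\Big[W-\sum_AS_A\log\frac{z_A^2}{4\Lambda^{2h}}\Big].$$

**A.4. Explicit series for $E_8$.** See (4.7) for the $\mathcal N=1^*$ theory and (4.8) for $E_8\to E_7\times U(1)$.
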